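# Fractal dimension of scattering singularities in the cut-circle billiard: a small-opening law and widths of full dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the singular points of the collision-number function in the circular billiard with a straight cut and two openings of size $\Delta$, in the hard-chaos range $1<w<2$. Their dimension $d_f$ has so far been estimated only numerically. We prove that $2-d_f$ is asymptotically at most $2\Delta/(L\lambda)$, where $L$ is the perimeter and $\lambda$ is the Lyapunov exponent of the closed billiard. Equality holds under a non-resonance condition, which we verify for $w=3/2$. For an explicit infinite sequence of widths, beginning with $w=1+\sqrt3/2$, we prove instead that $d_f=2$ for a whole interval of opening sizes. There the fraction of singular boxes among $N_P$ boxes is $\exp[-\Theta(\sqrt{\log N_P})]$, which is the slowest decay possible at any width in the range. The results hold both for the true box count and for the simplified four-corner count.

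*Keywords:* chaotic scattering, open billiard, box dimension, marginally unstable orbits

---

Billiards with openings are among the simplest models of chaotic scattering. The number of collisions before the exit is a piecewise constant function of the initial condition, and the dimension of its singular set measures how hard it is to predict [1]. In hyperbolic systems the codimension is expected to equal the escape rate divided by the Lyapunov exponent [2]. In nonhyperbolic systems, Lau, Finn and Ott argued that it should vanish [3]. An ergodic billiard with families of marginally unstable periodic orbits [4] lies between the two cases. In this Letter we prove that both behaviors occur in the cut-circle billiard.

The table is the unit disk cut along a line at distance $d=w-1=\cos\beta$ from the center, with $1<w<2$. Polar angles are measured from the middle of the cut, so the removed arc is $I=(-\beta,\beta)$ and the corners are at $\pm\beta$. We put $b=\sin\beta$, and the perimeter is $L=2\pi-2\beta+2b$. The openings $O_1,O_2$ are disjoint closed arcs of width $\Delta$, disjoint from $\bar I$, with fixed centers. We write $O=O_1\cup O_2$. The *standard positions* of the centers, used in Ref. [5], are $\mp135^\circ$.

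The closed billiard is ergodic [6]. This is the only result about it that we quote. Its positive Lyapunov exponent per collision is denoted by $\lambda$.

Ree estimated $d_f$ numerically for a one-dimensional (1D) set of initial conditions in Ref. [7], and for the full two-dimensional (2D) set in Ref. [5]. He found that the two agree for small $\Delta$, and that the codimension is then a smooth function of $w$ in the hard-chaos range. On the rigorous side, the first-order loss of dimension caused by a small hole is known for conformal repellers [8]. For billiards there are results on escape rates [9], hitting statistics [10] and linear response [11]. We know of no earlier rigorous determination of $d_f$ for this billiard.

The 2D set consists of the pairs $(\theta_{\rm in},P_\theta)\in O_1\times(-1,1)$, at unit speed. The 1D set is the fan issuing from the midpoint of the arc $O_1$. Let $N_C$ be the number of collisions before the exit. We put $N_C=\infty$ if the trajectory hits a corner first or never exits. A point is singular if $N_C$ is not constant near it.

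Cover either set by a square grid of mesh $\varepsilon$, with $N_P$ boxes. The simplified algorithm of Ref. [5] counts the boxes at whose corners $N_C$ is not constant. The true count is the number of boxes containing a singular point, and is at least as large. Below, $N_S$ denotes either count. We define

$$
\bar d_-=\liminf_{\varepsilon\to0}\frac{\log(N_P/N_S)}{\log(1/\varepsilon)},\qquad
\bar d_+=\limsup_{\varepsilon\to0}\frac{\log(N_P/N_S)}{\log(1/\varepsilon)}. \tag{1}
$$

These are the lower and upper values of the codimension, which is $2-d_f$ for the 2D set and $1-d_f$ for the 1D set.

**Theorem 1.** *Let $1<w<2$, and take either set.*

*(a) For any openings there is $c>0$ such that, for small $\varepsilon$,*
$$N_S/N_P\le \exp\big(-c\sqrt{\log N_P}\big). \tag{2}$$

*(b) $\limsup_{\Delta\to0}\bar d_+/\Delta\le 2/(L\lambda)$.*

An *excursion* is a part of a trajectory that ends at the next reflection from the cut. Let $m$ be its number of collisions with the arc. The non-resonance condition is the following.

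**(N)** There is $A$ such that, for all small $\Delta$, each excursion starting at the cut with $m>A/\Delta$ either meets an opening, or is followed by at least $(\log m)/A$ excursions with at most $A$ collisions each.

**Theorem 2.** *Under (N), for either set,*
$$\bar d_\pm=\frac{2\Delta}{L\lambda}\,\big(1+o(1)\big)\qquad(\Delta\to0). \tag{3}$$
*Condition (N) holds for $w=3/2$ and all positions of the openings. It also holds for every $1<w\le3/2$ if one opening is centered at an angle $\theta$ with $|\cos\theta|<w-1$.*

**Theorem 3.** *Let $Q\equiv\pm3\pmod 8$ be a positive integer and $w=1+\cos(\pi/2Q)$. Take the standard positions and $0<\Delta<\pi/2Q$. Then, for the 2D set and small $\varepsilon$,*
$$\exp\big(-C\sqrt{\log N_P}\big)\le N_S/N_P\le\exp\big(-c\sqrt{\log N_P}\big).$$
*In particular $d_f=2$. The case $Q=3$ is $w=1+\sqrt3/2$ with any $\Delta<30^\circ$.*

We first derive estimates for the closed billiard, and then count boxes. The constants $c,C>0$ may depend on $w$ and on the openings. In limits $\Delta\to0$ they do not depend on $\Delta$ unless it appears as a subscript.

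Describe an oriented chord of the circle by its direction $\alpha$ and by $u=-P_\theta=-\cos\psi$, with $0<\psi<\pi$. Its ends are $\theta^\pm=\alpha-\pi/2\pm\psi$. Put $s=\sin\psi$. On the set $X$ of chords that meet the table, the collision map $T$ is

$$
\begin{aligned}
S(\alpha,u)&=(\alpha+2\psi,\ u) &&\text{if }\theta^+\notin\bar I,\\
K(\alpha,u)&=(\pi-\alpha,\ -u-2d\sin\alpha)&&\text{if }\theta^+\in I .
\end{aligned}\tag{4}
$$

In the second case $\cos\alpha>0$. The map preserves the area $d\alpha\,du=s\,d\theta^\pm d\psi$. The set $X$ has area $2L$, and $\mu$ is the normalized area. The chords leaving the cut form the set $M=\{\theta^-\in I\}\subset X$, of area $4b$.

An excursion is the map $F=KS^m$. Its *vertices* are $\theta_i=\theta_0+2i\psi$ for $1\le i\le m+1$, where $\theta_0=\theta^-$. The last vertex lies in $I$. An excursion from $M$ must travel around the remaining arc, so $(m+1)s\ge1$. An excursion from an opening has $(m+1)s\ge c$.

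We write $[\,\cdot\,]$ for the difference of a quantity between two chords. Equation (4) gives the following **order property**: if $[\alpha]$ and $[u]$ have the same sign, then $[\theta^+]$ has that sign, $S$ preserves both signs, and $K$ reverses both.

Consider a curve $W$ of slope $r=du/d\alpha>0$, and let $|W|$ be its length in $\alpha$. The map $F$ expands it by a factor $J$ and gives it the slope $r_1$, where

$$J=1+ar,\qquad r_1=r/J+k,\qquad a=2m/s. \tag{5}$$

Here $k=2d\cos\alpha$ is evaluated just before the reflection $K$.

**Lemma 1.** *There are $k_0\in(0,d)$ and $a_1$ with the following properties. If $k<k_0$ at a reflection from the cut, both adjacent excursions have $a\le a_1$ and $s\ge b/2$. No three successive reflections from the cut have $k<k_0$.*

*Proof.* Let $k$ be small. Up to mirror symmetry, the outgoing chord has $\theta_0$ slightly above $-\beta$ and $\psi$ close to $\beta$. Let $\theta_j$ be the first vertex beyond $2\pi-\beta$. The index $j$ is bounded.

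If $\psi<\beta$, the step is shorter than $I$, so $\theta_j\in I+2\pi$. If $\psi\ge\beta$, then $\theta_{j-1}$ is not close to $2\pi-\beta$. Indeed, closeness would force $(j-1)\beta=\pi$, and hence $\theta_{j-1}>2\pi-\beta$. So in this case too $\theta_j\in I+2\pi$, and the next value of $k$ is not small.

Together with time reversal, this proves the first claim. By (4), a reflection from the cut turns $\psi<\beta$ into $\psi>\beta$, which proves the second. ∎

Put $A_0=1/k_0+a_1+1+2/b$. If a slope satisfies $1/r\le A_0$, then by (5) and Lemma 1 all later slopes are at least $r_0=1/(A_0+2a_1)$. Differentiating (5), with a dot for the derivative with respect to the current $\alpha$, gives for $m\ge1$

$$|\dot r_1|\le|\dot r|/J^3+3,\qquad \Big|\frac{d\log J}{d\alpha_1}\Big|\le\frac1{2ms}+\frac{|\dot r|}{4r}. \tag{6}$$

Fix a large $C_1$. A curve in $M$ is *regular* if $1/A_0\le r\le3$ and $r$ is $C_1$-Lipschitz, or if it is part of a smooth image of such a curve. On regular curves $\Lambda:=1+2r_0\le J\le13m^2$. Each vertex is monotone in $\alpha$, with speed between $1$ and $2J$.

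A *piece of order $n$* is a maximal interval on which $F^n$ is smooth. Let $V_n(y)$ be the image of the piece containing $y$, and let $J_n(y)$ be the expansion under $F^n$. By (6), $\log J_n$ is uniformly Lipschitz as a function on $V_n$. We refer to this as bounded distortion.

Following Ref. [12], a *standard pair* is a regular curve with a probability density whose logarithm is $C_2$-Lipschitz. For large $C_2$, the conditional measures on the curves $V_n$ are again standard pairs. This remains true after weighting by $J_n^\sigma$ with $0\le\sigma\le1$. We write $\mathsf P$ and $\mathsf E$ for probability and expectation on a standard pair.

The *initial lines* are the lines $\theta^--\chi u=\text{const}$ with $\theta^-\in O$, measured by length in $u$. They are *fans* for $\chi=0$ and *diagonals* for $\chi=1$. On them $r=s/(1+\chi s)$, $|\dot r|\le1$, and $|d\alpha_1/du|=\chi+(2m+1)/s$. By Lemma 1, (6) and $(m+1)s\ge c$, the map $F$ sends their pieces to standard pairs if $C_1$ and $C_2$ are large.

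Next we describe the excursions with large $m$. They follow slowly turning polygons.

**Lemma 2.** *Every excursion from $M$ with $m$ large starts in one of finitely many wedges*
$$\psi=\psi_0+\delta,\qquad\theta_0=\beta-x,\qquad0<x<2Q\delta,\qquad \delta\ \text{small},$$
*or in a mirror image of one. Here $\psi_0=\pi p/Q$ in lowest terms, with $0\le p<Q<\pi/\beta$. In a wedge, $m\asymp1/\delta$ and $\theta_{m+1}=-\beta+y$ with $0<y<2Q\delta$.*

*Proof.* As $m\to\infty$, $\psi$ can accumulate only at values for which the rotation by $2\psi$ has an orbit avoiding $I$. These are the values $\pi p/Q$ with $2\pi/Q\ge2\beta$. Near such a value, the vertices form a nearly regular $Q$-gon that turns by $2Q\delta$ every $Q$ collisions.

By symmetry take $\delta>0$. The condition $\theta_Q\notin I$ gives $x<2Q\delta$. The excursion ends when the next vertex of the polygon crosses $-\beta$. Hence $y<2Q\delta$ and $2m\delta=2\pi/Q-2\beta+O(\delta)$. The last relation shows that $m$ stays bounded if $Q=\pi/\beta$. ∎

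The same argument shows that, for any chord, $m$ is at most $C$ divided by the distance from $\psi$ to these finitely many values. Each $\theta_i$ is monotone along a regular curve or an initial line, with total variation $O(i)$. On such a curve, therefore,

$$
\begin{gathered}
\text{length}\{m>\bar m\}\le C/\bar m,\qquad\#\{\text{pieces with }m\le\bar m\}\le C\bar m^2,\\
\text{length}\{\text{some vertex is within }\rho\text{ of a given angle}\}\le C\rho^{1/3}.
\end{gathered}\tag{7}
$$

For the last bound, take $\bar m=\rho^{-1/3}$ in the estimate $C\bar m^2\rho+C/\bar m$.

A regular curve meets a wedge in an interval. All but at most two of its pieces there are *full*, meaning that $y$ runs through its whole range. On a full piece $\delta$ varies by $O(\delta^2)$, and the image has length $2Q\delta(1+O(\delta))$. For $Q\ge2$ we call this image an *exit curve*. The full piece then has $J\asymp1/\delta$ and length $\asymp\delta^2$.

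The main estimate is that short curves recover at an exponential rate. Growth lemmas with a small exponent are due to Chernov and Zhang [13], and corners in dispersing billiards were treated in Ref. [14]. Here we must allow trajectories that hit corners repeatedly, and trajectories that pass from one polygon family to another.

**Lemma 3.** *There are $q\in(0,1/4)$ and $\vartheta<1$ such that every standard pair satisfies*
$$\mathsf E|V_n|^{-q}\le CZ_n,\qquad Z_n:=1+\vartheta^n|W|^{-q}. \tag{8}$$

*Proof.* Take the uniform density, and put $R_n=|V_n|/|W|$. First,
$$\mathsf ER_1^{-1/2}\le C. \tag{9}$$
Indeed, the pieces that are not full are bounded in number, and each contributes at most $1$. On a full piece $|V_1|\ge\delta\ge r_0t$, where $t$ is the distance from the lower end of the interval in the wedge. The function $t^{-1/2}$ is integrable, so (9) follows.

We shall prove that, for some $q$,
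$$\lim_{N\to\infty}\ \limsup_{|W|\to0}\ \mathsf ER_N^{-q}=0. \tag{10}$$
With (9), this gives $\mathsf E|V_N|^{-q}\le\frac12|W|^{-q}+C$ for some $N$ and all standard pairs. Iteration then yields (8).

Fix $N$, and let $W$ shrink to a point $z\in\bar M$. By Lemma 2, each of the first $N$ excursions either has bounded $m$, or starts in a wedge with $\delta\to0$. We call the latter *long*.

Until the first long excursion, the trajectories follow finitely many smooth branches. We call the image of $z$ along a branch its *center*, and measure differences $[\,\cdot\,]$ from it. When $W$ is close enough to $z$, a vertex can cross a corner only if the same vertex of the center lies at that corner. By Lemma 2 and (7), the number of such crossings in one excursion, long excursions apart, is bounded independently of the center.

*Step 1: no long excursions.* Let $n\le N$. Let $\Gamma\subset W$ be the set of points that hit a corner within $n$ excursions, before any long excursion begins. We claim that every interval $U\subset W$ contains an interval of length $c|U|$ disjoint from $\Gamma$, with $c$ independent of $z$ and $N$.

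Suppose $U$ meets $\Gamma$, and let $j$ be the first excursion in which this happens. This excursion divides $U$ into boundedly many intervals. One of them, $U'$, has length at least $c|U|$ and has an end that hits a corner. We are done if this excursion is the last one, or if it is long on $U'$. We are also done if the next center has $s=0$, since the next excursion is then long on all of $U'$.

Otherwise, follow $U'$ through the reflection from the cut and one more reflection $S$. Its image has slope $d\psi/d\alpha=r/(s+2r)\in[c,1]$. The distinguished end and the center both lie on the image of a locus $\theta_i=\pm\beta$. This image also has slope $d\psi/d\alpha\in[c,1]$, as we check in two cases.

- If $i\le m$, the locus is a fan from the corner, with $r=s$. By Lemma 1, its slope $r$ after $K$ lies in $[1/A_0,3]$. The claim follows from the formula $r/(s+2r)$.
- If $i=m+1$, the reflected chords still pass through the corner. Thus their $\theta_0$ or $\theta_1$ is constant, and the slope after $S$ is $1/3$ or $1$.

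So the end has displacement $([\alpha],[\psi])=(t,gt)$ with $g\asymp1$. Along the image of $U'$, the two displacements then have the same sign at distances less than $c|t|$ from this end, and also at distances greater than $C|t|$. In either case of size, a subinterval of relative length at least $c$ has $[\alpha][u]>0$.

By the order property, $[\theta^+]$ has a fixed nonzero sign on this subinterval at each later collision. The subinterval therefore crosses no corner before a long excursion begins. Bounded distortion proves the claim.

Now divide $W$ repeatedly into $D$ equal parts, with $D>3/c$. At stage $l$, at most $(D-1)^l$ parts meet $\Gamma$ in their interior. So the probability of lying within $\rho|W|$ of $\Gamma\cup\partial W$ is at most $C\rho^{c}$. Since $J_n\ge\Lambda^n$, a small fixed $q$ gives
$$\limsup\mathsf E\big[R_n^{-q};\ \text{no long excursion among the first }n\big]\le C\Lambda^{-qn}. \tag{11}$$

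*Step 2: a long excursion.* Let a shrinking curve $V$ enter a wedge. Its two possible non-full pieces contribute at most $2(\inf J)^{-q}\to0$ to $\mathsf ER_1^{-q}$. If $Q=1$, then $1-|u|\asymp\delta^2$, so full pieces have images of length at least $c\sqrt t$. They contribute $O(|V|^{q/2})\to0$. By (9), the remaining excursions cost at most a factor $C^N$. Thus only exit curves matter in the limit.

Let $\epsilon_n$ be the upper limit of $\mathsf ER_n^{-q}$ over exit curves with $\delta\to0$. Splitting at the first long excursion gives
$$\limsup\mathsf ER_N^{-q}\le C\Lambda^{-qN}+C\sum_{j<N}\Lambda^{-qj}\epsilon_{N-j-1}.$$
It remains to show that $\epsilon_n\to0$.

*Step 3: passages between wedges.* Just before $K$, an exit curve of a wedge $e$ is, up to mirror symmetry,
$$(\theta^+,\psi)=(-\beta+2Q\xi\delta,\ \psi_0+\delta)+O(\delta^2),\qquad0<\xi<1 .$$
Linearize along the centers. The slope after $K$ is positive by Lemma 1. Hence each later $[\theta_i]$ and $[\psi]$ is $\delta$ times a nonconstant affine function of $\xi$. For almost every $\xi$, these functions determine the limiting trajectory up to its next long excursion, if there is one.

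Suppose that excursion is in a wedge $e'$ with $Q'\ge2$, and use primes for its parameters. Then $\delta'=g(\xi)\delta$, and $\xi':=x'/(2Q'\delta')\in(0,1)$ depends only on $\xi$. The function $g$ is affine and nonconstant on each of countably many intervals.

The area elements at the exit and at the entrance are $2Qs\,\delta\,d\delta\,d\xi$ and $2Q's'\delta'\,d\delta'\,d\xi'$. Preservation of area therefore gives
$$|d\xi'|=G^{-2}d\xi,\qquad G:=g\sqrt{Q's'/(Qs)} .$$
Different branches arriving in $e'$ have disjoint ranges of $\xi'$, because a trajectory has only one most recent long excursion.

Define finite matrices by
$$\mathsf M_p(e,e')=\int_{\{\xi:\ e\to e'\}}G^{-p}\,d\xi .$$
The row sums of $\mathsf M_0$ are at most $1$. By disjointness, the column sums of $\mathsf M_2$ are at most $1$. Since $G$ is nonconstant, the Cauchy–Schwarz inequality gives $\mathsf M_1\le\zeta\sqrt{\mathsf M_0\mathsf M_2}$ entrywise, for some $\zeta<1$. A second application of that inequality gives $\|\mathsf M_1\|_{\ell^2\to\ell^2}\le\zeta$.

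By bounded distortion, $\xi$ is asymptotically uniform on each new exit curve, given the past. Let $n_l$ be the time at which the $l$th new exit curve appears, with $n_0=0$. Its length relative to the original curve is comparable to $G_1\cdots G_l$. The matrix bound and Jensen's inequality give, in the limiting chain,
$$\mathsf E\big[(G_1\cdots G_l)^{-q};\ n_l<\infty\big]\le C\zeta^{ql}.$$

Split at the last long excursion and use (11). For fixed $n$, (9) gives uniform integrability, so we may pass to the limit:
$$\epsilon_n\le C\sum_{l\ge0}\mathsf E\big[(G_1\cdots G_l)^{-q}\Lambda^{-q(n-n_l)};\ n_l\le n\big].$$
The right side tends to zero by dominated convergence. ∎

Number the excursions from $j=0$. Combining (7) and (8) gives

$$
\begin{gathered}
\mathsf P(|V_j|<\rho)\le CZ_j\rho^q,\qquad\mathsf P(m_j>\bar m)\le CZ_j\bar m^{-q},\\
\mathsf P(\text{a vertex of excursion }j\text{ is within }\rho\text{ of a given angle})\le CZ_j\rho^{q/3}.
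\end{gathered}\tag{12}
$$

For the pieces $\gamma_i$ of an initial line, (7) and Hölder's inequality on dyadic ranges of $m$ give

$$\sum_i|\gamma_i|\,|F\gamma_i|^{-q}\le\sum_i|\gamma_i|^{1-q}\le C\sum_l2^{(3q-1)l}<\infty . \tag{13}$$

Thus a bound $C'|W|^{-q}$ for standard pairs gives a bound $CC'$ on every initial line.

We now use ergodicity. Put $\kappa=\Delta/b$ and $\lambda_F=\lambda L/2b$, so that $\kappa/\lambda_F=2\Delta/(L\lambda)$. The next proof uses the independence of hitting laws from the initial density [15], and the relation between hitting and return times [16].

**Lemma 4.** *Fix $\rho_1,t>0$, and let $\Delta\to0$ with $n\kappa\to t$. Uniformly over standard pairs with $|W|\ge\rho_1$, we have $n^{-1}\log J_n\to\lambda_F$ in probability, and*
$$t-t^2-o(1)\le\mathsf P(\text{the first }n\text{ excursions meet }O)\le t+o(1).$$

*Proof.* We first replace the curve by a 2D measure. Fix $\eta>0$. By (12), if $\rho$ is small, then outside a set of probability $\eta$ a point $x\in W$ has three properties:

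- its distance from the ends of $W$ exceeds $\rho$;
- it has $s>\rho$;
- for every $j$, the vertices of its excursion $j$ are farther than $\rho\Lambda^{-j}$ from the corners.

Let $W^h$ be $W$ shifted in $u$ by $h\in(0,h_0)$. Follow the level curve of $\alpha\circ F^n$ from $x$ towards $W^h$. Its tangent vectors are preimages of a vertical vector. Their slopes are negative, and the absolute values just before the reflections $K$ obey (5) run backwards. By Lemma 1 these values are at least $r_0$. Hence $|[\alpha_j]|\le\Lambda^{-j}|[\alpha_0]|$, and $|[\alpha_0]|\le h/r_0$ until the level curve meets $W^h$.

Since $\alpha_{j+1}=\pi-\alpha_j-2m_j\psi_j$, we have $m_j|[\psi_j]|\le|[\alpha_j]|$. So the vertices move by at most $4h\Lambda^{-j}/r_0$. For small $h_0$, no vertex reaches a corner. The level curve therefore meets $W^h$ at a point $x'$ with the same first $n$ values of $m$.

The same bounds give $|[\log a_j]|+|[k_j]|\le C_\rho h\Lambda^{-j}$. By (5), the slopes of the images of $W$ and $W^h$ satisfy
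$$|[\log r_{j+1}]|\le(1-c)\,|[\log r_j]|+C_\rho h\Lambda^{-j}.$$
Summation gives $|\log J_n(x)-\log J_n(x')|\le C_\rho h$. The map $x\mapsto x'$ is injective, with derivative $J_n(x)/J_n(x')$.

Now average over $h$. For small $h_0$, the law of $x'$ is within $O(\eta)$, in total variation, of the measure $\nu$ obtained by spreading the density over the strip between $W$ and $W^{h_0}$. We restrict $\nu$ to $X$. For fixed $\eta$, the densities of these measures are bounded and precompact in $L^1$, by the Arzelà–Ascoli theorem.

By the ergodic theorem, $n$ excursions contain $N(1+o(1))$ collisions in probability, where $N=\lfloor nL/2b\rfloor$. The matrix $DF^n$ has entries of one sign, so $J_n\asymp\|DF^n\|$. Oseledets' theorem now gives the first assertion.

Let $H=\{\theta^+\in O\}$. Then $\mu(H)=2\Delta/L$ and $N\mu(H)\to t$. Let $\mathcal A=\bigcup_{i<N}T^{-i}H$. The symmetric difference of $\mathcal A$ and $T^{-i}\mathcal A$ has measure at most $2i\mu(H)$. We may therefore replace the density of $\nu$ by a long but fixed ergodic average. The mean ergodic theorem and precompactness give $\nu(\mathcal A)-\mu(\mathcal A)\to0$ uniformly.

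The first $\lceil\log^2\Delta\rceil$ excursions meet $O$ with probability $o(1)$. This follows from (12) for $x$, and from the bounded density for $x'$. In later excursions, the vertices of $x$ and $x'$ differ by less than $\Delta^2$. Changing the openings by $O(\Delta^2)$ changes $\mu(\mathcal A)$ by $o(1)$. Letting $\eta\to0$, we find that the probability in the lemma is $\mu(\mathcal A)+o(1)\le t+o(1)$.

For the lower bound, decompose $\mathcal A$ by the last visit to $H$:
$$\mu(\mathcal A)\ge N\mu(H)\big(1-\mu(\text{return to }H\text{ within }N\text{ collisions}\mid H)\big).$$
On $TH$, the measure $\mu$ is a mixture of fans. By (7), their initial excursions meet $O$ with probability $o(1)$. By (13), an arbitrarily large proportion is then mapped to standard pairs whose lengths are bounded below. The upper bound just proved shows that the return probability is at most $t+o(1)$. ∎

Next we weigh expansion against escape. For constants $A,B\ge1$, let $\omega_j$ be the expansion in excursion $j$ if $m_j\le A/\Delta$, and $1$ otherwise. Multiply $\omega_j$ by $B$ whenever $|V_j|<\sqrt\Delta$. Put $\Pi_n=\prod_{j<n}\omega_j$. For small $\Delta$ we have $1\le\omega_j\le\Delta^{-3}$.

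A piece of order $n$ is *dead* if all its points meet $O$ within $n$ excursions, and *alive* otherwise.

**Lemma 5.** *Fix $A$, $B$ and $\eta\in(0,1)$. There is $t>0$ such that the following holds for small $\Delta$, with $n=\lfloor t/\kappa\rfloor$ and $0\le\sigma\le(1-\eta)\kappa/\lambda_F$. For every standard pair and every $l\ge0$,*
$$\mathsf E\big[\Pi_{ln}^\sigma;\ \text{the piece of order }ln\text{ is alive}\big]\le C(1-\eta t/4)^l\,|W|^{-q}. \tag{14}$$

*Proof.* Put $\Phi(W)=1+(\rho_1/|W|)^{q/2}$. Weighting by $\Pi_n^\sigma$ preserves standard pairs, so it suffices to prove
$$\mathsf E[\Pi_n^\sigma\,\Phi(V_n);\ \text{alive}]\le(1-\eta t/4)\,\Phi(W).$$
We choose $t,\rho_1,\rho_2,\Delta$ small, in that order.

Let $Y=n^{-1}\log\Pi_n$ and $\tau=n\sigma\le(1-\eta)t/\lambda_F$. Jensen's inequality and (12) give
$$\mathsf Ee^{qY/4}\le\frac1n\sum_{j<n}\mathsf E\,\omega_j^{q/4}\le C\big(1+|W|^{-q}/n\big).$$
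Take $2\tau\le q/4$. Use the Cauchy–Schwarz inequality and (8), together with the bound $\Pi_n^\sigma\le\Delta^{-3\tau}$ in the term containing $\vartheta^n$. This gives
$$\mathsf E\,\Pi_n^\sigma+\mathsf E\big[\Pi_n^\sigma|V_n|^{-q/2}\big]\le C+o(1)\,|W|^{-q/2}.$$
This proves the required inequality when $|W|<\rho_2\ll\rho_1$.

Now let $|W|\ge\rho_2$. By (12), the factors $B$ contribute $o(1)$ to $\mathsf EY$. Lemma 4 and the exponential moment give $\mathsf EY\le\lambda_F+o(1)$. Hence
$$\mathsf E\,\Pi_n^\sigma\le1+(1-\eta)t+Ct^2+o(1).$$

Suppose a point meets the openings shrunk by $\Delta^2$ at each end, within $n-\lceil\log^2\Delta\rceil$ excursions. Its whole piece is then dead, since the relevant vertex varies by $O(\Lambda^{-\log^2\Delta})$ on the piece. Lemma 4 gives $\mathsf P(\text{dead})\ge t-t^2-o(1)$. Since $\Pi_n\ge1$,
$$\mathsf E[\Pi_n^\sigma\,\Phi(V_n);\ \text{alive}]\le1-\eta t+Ct^2+C\rho_1^{q/2}+o(1)\le1-\eta t/4 .\qquad∎$$

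Any openings contain small ones with the same centers. The case $\sigma=0$ therefore shows that, for any openings, survival is exponentially unlikely in the number of excursions.

We can now bound the true count from above. Suppose all points on the increasing diagonal of a grid square, in the coordinates $(\theta^-,u)$, have the same collisions up to the exit. Suppose also that none of them hits a corner or an edge of $O$. By the order property, each $\theta^+$ for any other point of the square lies between its values at the two ends of the diagonal. The square then contains no singular point.

Call a point of an initial line *uncertain* if the interval of radius $\varepsilon$ around it fails to have this property. Then $N_S/N_P\le C(f+\varepsilon)$, where $f$ is the supremum over initial lines of the length of the uncertain set.

Let $\mathcal J$ be the total expansion of a point up to the end of the excursion in which it exits. By bounded distortion, the point is not uncertain if all its vertices up to that time are farther than $C\varepsilon\mathcal J$ from the corners and the edges of $O$. Below we write $\ell=\log(1/\varepsilon)$.

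*Proof of Theorem 1(a).* Consider the first $\lfloor\sqrt\ell\rfloor$ excursions. Discard the points that survive all of them, have some $m>e^{\sqrt\ell/10}$, or have a vertex within $\varepsilon^{1/2}$ of a corner or an edge. By (7) and (12)–(14), the discarded length is at most $e^{-c\sqrt\ell}$. The remaining points have $\mathcal J\le(Ce^{\sqrt\ell/5})^{\sqrt\ell}\le\varepsilon^{-1/3}$, so they are not uncertain. ∎

For lower bounds we must show that the four-corner test detects enough boxes.

**Lemma 6.** *Fix the openings and $n\ge1$. Let $\mathcal C$ be a family of regular curves whose lengths are bounded below. Suppose each member contains an interval, of length bounded below, that avoids $O$ for $n$ excursions and is mapped smoothly by $F^n$ onto a member.*

*Then there is $C_3$ with the following property. If an interval of a fan has length at least $C_3\varepsilon$ and is mapped smoothly onto a member without meeting $O$, then it contains two adjacent grid points with different values of $N_C$.*

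*Proof.* Apply Lemma 4 to narrower concentric openings, and use (12). Each member contains a point that reaches the middle half of an opening after boundedly many collisions, while staying a fixed distance from the corners. So there is $N_1$ such that each member contains an interval of fixed length on which $N_C\le N_1$.

Iterating the hypothesis gives another interval of fixed length on which $N_C>N_1$. By bounded distortion, the preimages of both intervals in the fan contain grid points if $C_3$ is large. Between these grid points, some adjacent pair has different values. ∎

*Proof of Theorem 1(b).* Fix a small $\eta$. Choose $t\ll\eta$, then $\rho_1$, and then $\Delta$ small. Put $n=\lfloor t/\kappa\rfloor$.

Given a standard pair with $|W|\ge\rho_1$, divide its pieces of order $n$ into maximal intervals that avoid $O$ for $n$ excursions. Keep as *children* those with image length at least $\rho_1$, with $J_n\ge e^{(1-\eta)\lambda_Fn}$, and with all $m_j\le\bar m$. Here $\bar m$ is large and depends on $\Delta$.

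If the image of such an interval is shorter than $\rho_1$, there are two possibilities. Either $|V_n|<\rho_1$, or for some $j<n$ a vertex of excursion $j$ is within $C\rho_1\Lambda^{-(n-j)}$ of an edge of $O$. By (12), this has probability at most $C\rho_1^{q/3}+o(1)$. Lemma 4 and (12) then show that the probabilities $p_i$ of the children satisfy
$$\sum_ip_i\ge1-(1+\eta)t,\qquad c_\Delta\le p_i\le e^{-(1-2\eta)\lambda_Fn}.$$
For $\sigma=(1+6\eta)\kappa/\lambda_F$, it follows that
$$\sum_ip_i^{1-\sigma}\ge\big(1-(1+\eta)t\big)\,e^{(1+2\eta)t}\ge1 .$$

By (7), every fan from $O_1$ has an interval of length at least $c$ that avoids $O$ in its initial excursion and is mapped to such a standard pair. Start there and repeatedly pass to children. Stop each line of descent when its total probability first falls below $C_\Delta\varepsilon$.

The stopped intervals are disjoint, and the $(1-\sigma)$th powers of their probabilities sum to at least $1$. So there are at least $(C_\Delta\varepsilon)^{\sigma-1}$ of them. For large $C_\Delta$, each is long enough for Lemma 6, applied to the regular curves of length at least $\rho_1$.

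The grid lines $\theta_{\rm in}=\text{const}$ are fans. Thus $N_S/N_P\ge c_\Delta\varepsilon^\sigma$ for both sets. Letting $\eta\to0$ completes the proof. ∎

*Proof of Theorem 2.* We first show that, under (N), $\Pi$ controls the true expansion. After an excursion with $m>A/\Delta$, the image piece has length at most $C/m$. If the trajectory has not met $O$, the next $(\log m)/A$ expansions are bounded. So the image pieces stay shorter than $m^{-1/2}<\sqrt\Delta$ for at least $c\log m$ excursions.

These periods are disjoint for different excursions with $m>A/\Delta$. For large $B$, the factors $B$ in each period outweigh the omitted expansion, which is at most $13m^2$. Only three excursions remain unaccounted for: the initial one, the exit excursion, and one whose period is unfinished. Hence
$$\mathcal J\le C\,\Pi\,(1+\max m)^6,$$
where $\Pi$ is evaluated just before the exit excursion.

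Fix a small $\eta$, and put $\sigma=(1-\eta)\kappa/\lambda_F$. Consider the first $C_\Delta\ell$ excursions. Discard the points that survive all of them, have some $m>\varepsilon^{-\eta}$, or have a vertex within $\varepsilon^\eta$ of a corner or an edge. The discarded length is at most $C_\Delta\ell\,\varepsilon^{\eta q/3}$, which is $o(\varepsilon^\sigma)$ for small $\Delta$.

A remaining uncertain point has $\mathcal J\ge c\varepsilon^{-1+\eta}$, and so $\Pi\ge c\varepsilon^{-1+7\eta}$. At the last multiple of $n$ before its exit excursion, its piece is alive and $\Pi\ge c_\Delta\varepsilon^{-1+7\eta}$. Markov's inequality, (13), and (14) summed over $l$ give $f\le C_\Delta\varepsilon^{\sigma(1-7\eta)}$. Letting $\eta\to0$ and using Theorem 1(b) proves (3).

It remains to verify (N). For $w\le3/2$ we have $\beta\ge\pi/3$, so only $Q=1$ and $Q=2$ occur in Lemma 2. If $m>A/\Delta$ with $A$ large, the polygon turns in steps shorter than $\Delta$. For $Q=1$ it sweeps the whole arc, and so meets $O$. For $Q=2$ it sweeps the angles with $|\cos\theta|<d$. This proves the last assertion of the theorem.

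For $w=3/2$ we follow the exit from a wedge. In general, the last chord of the excursion has $\alpha=\alpha_0+y-\delta$, where $\alpha_0=\pi/2-\beta-\psi_0$. By (4), the displacement after $K$ is, up to $O(\delta^2)$,
$$[\alpha]=\delta-y,\qquad[u]=-\delta\sin\psi_0-2d\,(y-\delta)\cos\alpha_0 . \tag{15}$$

Take $\beta=\pi/3$ and $\psi_0=\pi/2$. The reflected center has $\psi=5\pi/6$, and (15) gives $[\psi]=-(\delta+y)$. After one reflection $S$ we have $[\alpha]=-(\delta+3y)$, so both displacements are negative.

The vertices of the center are $300^\circ,240^\circ,180^\circ,120^\circ,60^\circ$. Since $[\theta^+]<0$, the last vertex falls in $I$. The center meets the cut perpendicularly, and $K$ reverses both signs. The trajectory returns through $120^\circ,180^\circ,240^\circ$ and falls in $I$ just beyond $300^\circ$, again almost perpendicularly.

By the order property, this back-and-forth motion continues as long as the displacement is small. The displacement starts at $O(1/m)$ and grows by a bounded factor per excursion. So at least $c\log m$ excursions follow, each with at most four collisions with the arc. The mirror wedge is symmetric. ∎

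*Proof of Theorem 3.* The upper bound is (2). For the lower bound, we have $\beta=\pi/2Q$, and we use the wedge with $\psi_0=\pi/2-\beta=\pi(Q-1)/2Q$ together with its mirror image. Their polygons have $Q$ vertices and sweep, up to $O(\delta)$, the angles $[\beta,3\beta]+4\beta\mathbb Z$. The centers $\pm135^\circ=\pm\frac32Q\beta$ lie at distance $\beta/2$ from this set. Since $\Delta<\beta$, these excursions avoid $O$ when $\delta$ is small.

Here $\alpha_0=0$ and $\sin\psi_0=d$. Equation (15) shows that the reflected chord has
$$\theta_0=-\beta+y,\qquad\psi=\pi-\psi_0-(2y-\delta),$$
up to $O(\delta^2)$. It therefore arrives at the mirror wedge. With $\xi=y/2Q\delta$, its parameters are, to leading order,
$$\delta'=(4Q\xi-1)\,\delta,\qquad\xi'=\frac{\xi}{4Q\xi-1}. \tag{16}$$
Every ratio $\delta'/\delta\in[1/3,3]$ occurs, and for these ratios both $\xi$ and $\xi'$ lie in $[1/(3Q),1/Q]$. We call such transitions *the loop*. They are analogous to the transitions between bouncing-ball excursions in the stadium [17].

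Say that an exit curve of these wedges has *level* $\delta$ if its parameter lies in $[\delta,5\delta/4]$. Fix a small $\delta_0$. By (16), an exit curve of level $\delta\le\delta_0$ contains at least $c/\delta$ pieces that are mapped onto exit curves of any chosen level among $\delta/2$, $\delta$ and $2\delta$. On these pieces $J\asymp1/\delta$.

We show that the loop can be reached from $O_1$. Take exit curves obtained after more and more transitions at level $\delta_0$. A subsequence converges in $C^1$ to a regular curve whose points have their entire past in the loop. By (12) and (14), almost every point of this curve exits through the interior of an opening without hitting a corner.

Reverse one such trajectory, and take its mirror image if necessary. We obtain a trajectory that starts inside $O_1$, never meets $O$ again, and eventually stays in the loop at level $\delta_0$.

Follow the fan through its starting point. The part around this trajectory expands by at least $\Lambda$ per excursion until it is cut. Once it is cut in the loop, its image has length at least $c\delta_0$, because $\xi$ and $\xi'$ stay away from $0$ and $1$. Full pieces have length $O(\delta_0^2)$. So the fan contains an interval that is mapped, without meeting $O$, onto an exit curve of level $\delta_0$. By continuity, the same holds for all nearby fans, with intervals of length bounded below.

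Now prescribe the levels $\delta_i=2^{-\min(i,\,2l-i)}\delta_0$ for $0\le i\le2l$, and put
$$D_l=\prod_{i<2l}\delta_i=2^{-l^2}\delta_0^{2l}.$$
Each of these fans contains at least $c^l/D_l$ disjoint intervals that follow these levels. Each interval has length at least $c^lD_l$ and ends as an exit curve of level $\delta_0$. Lemma 6 applies to the family of such exit curves, with $n=1$.

Choose the largest $l$ with $c^lD_l\ge C_3\varepsilon$. Then $l\asymp\sqrt\ell$ and $D_l\le C^l\varepsilon$. A fixed proportion of the grid lines therefore carry at least $e^{-C\sqrt\ell}/\varepsilon$ detected boxes each. This is the lower bound. ∎

In summary, ergodicity alone does not determine the fractal dimension of the open cut-circle billiard. Under (N), which covers the width $w=3/2$ used as the main example in Ref. [5], the codimension follows the linear law (3). To first order it is then the same for the 1D and 2D sets, and for the simplified and true counts.

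At the widths of Theorem 3 the singular set has full dimension. The mechanism is that a single long excursion offers about $m$ surviving continuations while expanding by only about $m$. At these widths the quotient in (1) decreases like $(\log N_P)^{-1/2}$, so a finite grid shows a positive codimension although the true one is zero.

We have not proved that $\bar d_-=\bar d_+$ at fixed $\Delta$ in Theorem 2. Whether (3) holds for almost every $w$ at the standard positions remains open, as does the soft-chaos range $w<1$.

---

[1] S. Bleher, C. Grebogi, E. Ott, and R. Brown, Phys. Rev. A **38**, 930 (1988).

[2] H. Kantz and P. Grassberger, Physica D **17**, 75 (1985).

[3] Y.-T. Lau, J. M. Finn, and E. Ott, Phys. Rev. Lett. **66**, 978 (1991).

[4] E. G. Altmann, T. Friedrich, A. E. Motter, H. Kantz, and A. Richter, *Prevalence of marginally unstable periodic orbits in chaotic billiards*, arXiv:0711.4585.

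[5] S. Ree, *Fractal analysis on a closed classical hard-wall billiard using a simplified box-counting algorithm*, arXiv:nlin/0208037.

[6] L. A. Bunimovich, Commun. Math. Phys. **65**, 295 (1979).

[7] S. Ree, *Numerical studies on chaoticity of a classical hard-wall billiard with openings*, arXiv:nlin/0206003.

[8] A. Ferguson and M. Pollicott, *Escape rates for Gibbs measures*, arXiv:1009.0086.

[9] M. Demers, P. Wright, and L.-S. Young, Commun. Math. Phys. **294**, 353 (2010).

[10] L. A. Bunimovich and Y. Su, *Back to boundaries in billiards*, Commun. Math. Phys. **405** (2024).

[11] G. Canestrari, *Linear response for Sinai billiards with small holes*, arXiv:2604.19671.

[12] N. Chernov and R. Markarian, *Chaotic Billiards* (American Mathematical Society, Providence, 2006).

[13] N. Chernov and H.-K. Zhang, J. Stat. Phys. **136**, 615 (2009).

[14] J. De Simoi and I. P. Tóth, Ann. Henri Poincaré **15**, 1223 (2014).

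[15] R. Zweimüller, J. Theor. Probab. **20**, 1059 (2007).

[16] N. Haydn, Y. Lacroix, and S. Vaienti, Ann. Probab. **33**, 2043 (2005).

[17] P. Bálint and S. Gouëzel, Commun. Math. Phys. **263**, 461 (2006).
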